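# Renormalised energies for anisotropic integrands: arbitrary targets in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand, up to $o(1)$, the least energy of mappings with topological point singularities from a domain of $\mathbb R^n$ into a closed manifold, when the limiting energy is anisotropic. No symmetry of the integrand or of the target is assumed. The result covers Ginzburg–Landau and Landau–de Gennes relaxations with unequal elastic constants, as well as intrinsic non-polar relaxations, including those of area-type. Almost minimisers converge to minimisers of a renormalised energy, and we determine how this energy depends on the relaxation. The proof combines a ball merging construction that tolerates losses with a weak KAM argument for the dynamics across scales.

## 1. Introduction

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, let $\mathcal N\subset\mathbb R^\nu$ be a closed connected smooth manifold, and let $g\in W^{1,n}(\partial\Omega;\mathcal N)$. We consider the scale invariant energy
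$$\mathcal W(u;A)=\int_A W(u,Du)\,dx,\qquad W(y,P)=\frac1n\|P\|_y^n,$$
where $\|\cdot\|_y$ is any Euclidean norm on matrices depending smoothly on $y$. For $n=2$, $W(y,\cdot)$ is an arbitrary positive definite quadratic form.

For topological reasons, $g$ may have no extension in $W^{1,n}(\Omega;\mathcal N)$. One then replaces $\mathcal W$ by a *relaxation* $\mathcal F_\varepsilon$ (Definition 2.1). Two examples of relaxed densities are

- (a) $W(u,Du)+\varepsilon^{-n}F(u)$, where $u$ is $\mathbb R^\nu$-valued and $F$ vanishes on $\mathcal N$ (Ginzburg–Landau type);
- (b) $\varepsilon^{-2}\big(\sqrt{1+2\varepsilon^2W(u,Du)}-1\big)$, where $n=2$ and $u$ is $\mathcal N$-valued (area-type).

We assume throughout that $g$ extends continuously to $\overline\Omega$ minus finitely many points of $\Omega$. This always holds if $n=2$ or if $\Omega$ is a ball. We set
$$I_\varepsilon=\inf\{\mathcal F_\varepsilon(u;\Omega):\operatorname{tr}_{\partial\Omega}u=g\}.$$

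**Theorem 1.1.** *For every relaxation, as $\varepsilon\to0$,*
$$I_\varepsilon=\mathrm E_{\rm sg}(g)\log\frac1\varepsilon+\min_u \mathrm E_{\rm ren}(u)+o(1).$$
*Here $\mathrm E_{\rm sg}$ is the singular energy (Definition 3.2). The minimum is taken over renormalisable mappings (Definition 3.4), and $\mathrm E_{\rm ren}$ is the renormalised energy (Definition 5.2).*

This follows from a second-order $\Gamma$-convergence result, Theorem 5.3, which also describes almost minimisers.

**Theorem 1.2.** *Let $\varepsilon_k\to0$, $\operatorname{tr}_{\partial\Omega}u_k=g$ and $\mathcal F_{\varepsilon_k}(u_k;\Omega)-I_{\varepsilon_k}\to0$. A subsequence of $(u_k)$ converges strongly in $W^{1,1}(\Omega)$ to a renormalisable mapping $u_*$ with singularities $a_1,\dots,a_m\in\overline\Omega$. Moreover:*

1. *$u_*$ minimises $\mathrm E_{\rm ren}$;*
2. *for small $\rho$, $u_*$ minimises $\mathcal W$ in $\Omega\setminus\bigcup_i\overline{\mathbb B}(a_i,\rho)$ among $\mathcal N$-valued maps with the same boundary values;*
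3. *if $n=2$, then $a_1,\dots,a_m\in\Omega$ and $u_*$ is smooth in $\Omega\setminus\{a_1,\dots,a_m\}$.*

The singular energy and the class of renormalisable mappings depend on $W$, but not on the relaxation. Each singularity also has a *static class* (Section 7.1), which is again independent of the relaxation.

**Theorem 1.3.**

1. *For any two relaxations, there is a function $\Delta$ on static classes such that their renormalised energies satisfy*
$$\mathrm E_{\rm ren}(u)-\mathrm E'_{\rm ren}(u)=\sum_i\Delta(\text{static class of $u$ at }a_i).$$
2. *Let $\mathcal F^p(u)=\frac1p\int_\Omega\|Du\|_u^p$. As $p\nearrow n$, the infimum of $\mathcal F^p$ over $\mathcal N$-valued maps with trace $g$ is $\mathrm E_{\rm sg}(g)/(n-p)+O(1)$. Every sequence within $O(1)$ of this infimum has a subsequence converging weakly in $W^{1,1}$ to a renormalisable mapping.*

*Earlier work.* For the planar Dirichlet energy, expansions of this kind are due to Bethuel, Brezis and Hélein [1] when $\mathcal N=\mathbb S^1$, and to Monteil, Rodiac and Van Schaftingen [19, 20] for general targets. The $p$-energy is treated in [24]. Irving and Van Vaerenbergh [16] studied polar integrands $f(|Du|)$, proposed that the renormalised energy is universal, and asked about non-polar integrands depending on $(x,u)$. For $n\ge3$ and isotropic energies, see [13, 14] for spheres, and [3] for the leading order under topological assumptions on $\mathcal N$.

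The published anisotropic theory is much less complete. Sequences of bounded energy are studied in [6]. For the planar splay–bend energy with $\mathcal N=\mathbb S^1$, positive degrees are treated in [5]. For negative degrees, Golovaty, Mironescu and Sternberg [12] obtained the energy up to $o(\log\frac1\varepsilon)$. Our theorems need neither a circle target nor frame invariance. They apply, for instance, to the Landau–de Gennes energy on planar domains with any positive definite elastic form and vacuum manifold $\mathbb{RP}^2$, and to targets with non-abelian fundamental group.

*Method.* In the isotropic case, the sharp lower bound on an annulus is obtained sphere by sphere, and optimal vortices are $0$-homogeneous. Both facts fail here (Example 7.1). We use three ingredients instead.

First, we regard $t=\log(1/r)$ as a time. The energy is then an autonomous action on the space of maps $\mathbb S^{n-1}\to\mathcal N$. We prove for it an analogue of Fathi's convergence theorem [10], with Mather's barrier [18] as the limit. The use of small time reparametrisations for this purpose appears in [7].

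Second, our annular estimate loses a constant, and this loss recurs at each merging in the construction of Sandier [22] and Jerrard [17]. Such losses are familiar from the leading-order theory of dislocations [8]. We show that the cores pay for all of them, which gives the energy up to $O(1)$.

Third, we project maps onto $\mathcal N$ with an error that is summable over dyadic scales. This combines a selection principle in the spirit of [4], hole filling [21], and mollification followed by projection [23].

*Future directions.* For $n\ge3$ we do not exclude singularities on $\partial\Omega$, because our planar argument uses unique continuation. For the $p$-energy we do not prove that the $O(1)$ term converges. Explicit dependence on $x$ is not considered.

*Structure of the paper.* Section 2 contains the assumptions, and Section 3 studies the problem on annuli. The energy is estimated up to $O(1)$ in Section 4. Section 5 establishes $\Gamma$-convergence. Theorems 1.1 and 1.2 are proved in Section 6, and Theorem 1.3 in Section 7.

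## 2. Growth structures

We write $\mathbb B(a,r)$ for open balls, $\mathbb B=\mathbb B(0,1)$, $\mathbb S=\partial\mathbb B$ and $u_{a,\rho}=u(a+\rho\,\cdot)|_{\mathbb S}$. The nearest point projection onto $\mathcal N$ is denoted by $\Pi$.

### 2.1. Assumptions

We write $\|P\|_y=|S(y)P|$. Here $S$ is a smooth map from $\mathbb R^\nu$ to the invertible linear maps of $\mathbb R^{\nu\times n}$, and $S$, $S^{-1}$, $DS$ are bounded. Thus
$$\|P\|_y\le\big(1+C\min\{|y-y'|,1\}\big)\|P\|_{y'}.\tag{2.1}$$

**Definition 2.1.** A *relaxation* is a family of functionals on $W^{1,1}(A;\mathbb R^\nu)$ of the form
$$\mathcal F_\varepsilon(u;A)=\int_Ae_\varepsilon(u)\,dx,\qquad e_\varepsilon(u)=\varepsilon^{-n}\big(f(\varepsilon\|Du\|_u)+F(u)\big),$$
where $(f,F)$ is of one of the following types.

- (G) $f(t)=t^n/n$. The potential $F$ is continuous, comparable to $\operatorname{dist}(\cdot,\mathcal N)^2$ near $\mathcal N$, and has a positive infimum outside each neighbourhood of $\mathcal N$.
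- (I) $F=0$ on $\mathcal N$ and $F=+\infty$ elsewhere. The function $f\colon\mathbb R_+\to\mathbb R_+$ is convex, $f(t)/t^n$ is non-increasing, $f(t)=t^n/n+O(t^{n+1})$ as $t\to0$, and $\int_1^\infty f(t)t^{-n-1}dt<\infty$. If $n\ge3$, we also require $f(t)\ge t^q/C$ for $t\geq 1$, for some $q\in(n-1,n)$.

We put $q=1$ if $n=2$. In case (G) with $n\ge3$, we fix any $q\in(n-1,n)$. In all cases
$$f(t)\le t^n/n,\qquad f(\lambda t)\le\lambda^nf(t)\ \ (\lambda\ge1),\qquad\min\{\operatorname{dist}(y,\mathcal N),1\}^2\le CF(y).\tag{2.2}$$
In particular, $\mathcal F_\varepsilon\le\mathcal W$ on $\mathcal N$-valued maps. Since $n/q\le2$, we also have $t\le(nf(t))^{1/n}+Cf(t)^{1/q}$. With $\vartheta=n/q-1>0$, this gives
$$\|Du\|_u\le(ne_\varepsilon(u))^{1/n}+C\varepsilon^\vartheta e_\varepsilon(u)^{1/q}.\tag{2.3}$$
Finally, $\mathcal F_{\lambda\varepsilon}(u(\cdot/\lambda);\lambda A)=\mathcal F_\varepsilon(u;A)$.

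**Lemma 2.2.** *Let $O$ be bounded and open, $\varepsilon_k\to0$ and $v_k\to u$ in $L^1(O)$. Suppose that $\mathcal F_{\varepsilon_k}(v_k;O)$ is bounded. Then $(Dv_k)$ is equi-integrable, $u\in W^{1,n}(O;\mathcal N)$, and*
$$\mathcal W(u;O)\le\liminf_k\mathcal F_{\varepsilon_k}(v_k;O).$$
*If $\mathcal F_{\varepsilon_k}(v_k;O)\to\mathcal W(u;O)$, then $Dv_k\to Du$ in $L^1(O)$.*

*Proof.* The limit is $\mathcal N$-valued by (2.2). By (2.3) there are matrix fields $Y_k$ with $W(v_k,Y_k)\le e_{\varepsilon_k}(v_k)$ and $Dv_k-Y_k\to0$ in $L^1$. Hence $Y_k\rightharpoonup Du$ and $S(v_k)Y_k\rightharpoonup S(u)Du$ weakly in $L^n$. The assertions follow from the weak lower semicontinuity and the uniform convexity of the $L^n$ norm. ∎

### 2.2. Mappings on spheres

For $\zeta\in W^{1,1}(\mathbb S;\mathbb R^\nu)$ and $M>0$, let
$$J_\varepsilon(\zeta)=\varepsilon^{-n}\int_{\mathbb S}\big(f(\varepsilon|\nabla\zeta|)+F(\zeta)\big),\qquad X_M=\Big\{\xi\in W^{1,n}(\mathbb S;\mathcal N):\int_{\mathbb S}|\nabla\xi|^n\le M\Big\}.$$
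The set $X_M$ is compact for the uniform distance, so it meets only finitely many free homotopy classes.

**Lemma 2.3.** *There is $\sigma_0>0$ such that the following hold for $\varepsilon\le1$.*

1. *If $\varepsilon_k\to0$ and $J_{\varepsilon_k}(\zeta_k)$ is bounded, a subsequence of $(\zeta_k)$ converges uniformly to a map in $W^{1,n}(\mathbb S;\mathcal N)$.*
2. *If $J_\varepsilon(\zeta)\le\sigma_0$, then $\zeta$ has an extension $z$ with $\mathcal F_\varepsilon(z;\mathbb B)\le CJ_\varepsilon(\zeta)$.*
3. *Let $\xi\in X_M$, $J_\varepsilon(\zeta)\le M$ and $\|\xi-\zeta\|_\infty\le\sigma\le\sigma_0$. On the annulus of radii $1$ and $e^\sigma$ there is a map with traces $\xi$ and $\zeta$, in either order, and with $\mathcal F_\varepsilon\le C(M+1)\sigma$. If $\zeta\in X_M$, this map is $\mathcal N$-valued and $\mathcal W$ obeys the same bound.*

*Proof.* Write $J=J_\varepsilon(\zeta)$. We combine (2.3) with Morrey's inequality, or with the fundamental theorem of calculus when $n=2$. This gives
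$$|\zeta(\theta)-\zeta(\theta')|\le C\big(J^{1/n}|\theta-\theta'|^{1/n}+\varepsilon^\vartheta J^{1/q}\big).$$
Moreover $F(\zeta)\le C\varepsilon^nJ$ at some point. Assertion 1 follows from the Arzelà–Ascoli argument and (2.3). It also follows that, when $J$ is small, $\|\zeta-y_0\|_\infty\le CJ^{1/n}$ for some $y_0\in\mathcal N$.

For $y\in\mathcal N$, $y'$ near $y$ and $s\in[0,1]$, set
$$H(s,y,y')=\Pi\big((1-s)y+s\Pi y'\big)+s(y'-\Pi y').$$
Then $H$ joins $y$ to $y'$, and
$$F(H)\le CF(y'),\qquad|\partial_sH|\le C|y-y'|,\qquad|\partial_yH|\le C,\qquad|\partial_{y'}H|\le Cs.$$
For 2, take $z(r\theta)=H(r,y_0,\zeta(\theta))$, so that $|Dz|\le C(|\nabla\zeta|+J^{1/n})$. For 3, take $H(s,\xi(\theta),\zeta(\theta))$ with $s$ affine in $\log r$. Its gradient is at most $C(1+|\nabla\xi|+|\nabla\zeta|)$. In both cases we conclude with (2.2). ∎

## 3. Energies and topological quantities

We use two standard facts [2, 23]. The traces on concentric spheres of an $\mathcal N$-valued $W^{1,n}$ map on an annulus share one free homotopy class. Also, continuous boundary data in $W^{1,n}$ have a continuous $\mathcal N$-valued extension if and only if they have one in $W^{1,n}$.

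### 3.1. The cost of a homotopy class

In the coordinates $x=a+\rho e^{-t}\theta$, a map on an annulus becomes a *path* $u\in W^{1,n}((0,T)\times\mathbb S;\mathcal N)$. Its energy is
$$\mathcal W(u)=\int_0^T\!\!\int_{\mathbb S}W(u,\nabla_\theta u-\partial_tu\otimes\theta)\,d\theta\,dt.$$
For homotopic $\xi,\zeta\in W^{1,n}(\mathbb S;\mathcal N)$, let $m_T(\xi,\zeta)$ be the least energy of a path of length $T$ from $\xi$ to $\zeta$. It is attained, by the Direct Method.

For homotopic $\xi,\zeta\in X_M$, we have
$$m_\sigma(\xi,\zeta)\le C_M\sigma\quad\text{if }\|\xi-\zeta\|_\infty\le\sigma\le\sigma_0,\qquad m_T(\xi,\zeta)\le C_MT\quad\text{if }T\ge1.\tag{3.1}$$
The first bound is Lemma 2.3(3). For the second, cover $X_M$ by finitely many small balls centred at smooth maps, join homotopic centres by smooth homotopies, and rescale $t$.

For a free homotopy class $\gamma$ and $\xi,\zeta\in\gamma$, define
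$$\mathrm c(\gamma)=\inf_{T>0,\ \chi\in\gamma}\frac{m_T(\chi,\chi)}T,\qquad h_T(\xi,\zeta)=m_T(\xi,\zeta)-\mathrm c(\gamma)T.$$
The number $\mathrm c(\gamma)$ is comparable to $\inf_{\xi\in\gamma}\int_{\mathbb S}|\nabla\xi|^n$. Hence it vanishes only for the trivial class, and only finitely many classes have $\mathrm c(\gamma)$ below a given bound.

**Lemma 3.1.**

1. *For each $k\ge0$ there is $C_k$ such that every path of length $T$, in any class $\gamma$, satisfies $\mathcal W(u)\ge\min\{\mathrm c(\gamma),k\}\,T-C_k$.*
2. *$|h_T(\xi,\zeta)|\le C_M$ for all $T\ge1$ and all homotopic $\xi,\zeta\in X_M$.*

*Proof.* Choose $M'$ so that the slice at time $t$ has energy at least $k+1$ whenever $u(t)\notin X_{M'}$. The set of times with $u(t)\in X_{M'}$ is closed. If it is empty, assertion 1 is clear. Otherwise let $t_1\le t_2$ be its extreme points. We close up $u|_{[t_1,t_2]}$ in unit time using (3.1), and apply the definition of $\mathrm c$ to the resulting closed path. This gives
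$$\mathcal W(u)\ge\mathrm c(\gamma)(t_2-t_1)+(k+1)\big(T-(t_2-t_1)\big)-C_k,\tag{3.2}$$
which proves 1, and with it the lower bound in 2.

For the upper bound we may assume that $T$ is large. Take a periodic path with mean energy at most $\mathrm c(\gamma)+1/T$. By averaging, some window of length $T-2$ has energy at most $\mathrm c(\gamma)T+1$. Apply (3.2) to this window with $k=\mathrm c(\gamma)$. We obtain $2\le T-(t_2-t_1)\le C$. Now use (3.1) to join $\xi$ to $u(t_1)$ in unit time, and $u(t_2)$ to $\zeta$ in the remaining time. ∎

### 3.2. Singular energy

Following [20], a *topological resolution* of $g$ is a list of classes $\gamma_1,\dots,\gamma_m$ with the following property. There is a continuous $\mathcal N$-valued extension of $g$ to $\overline\Omega$ minus $m$ disjoint balls which has class $\gamma_i$ on the $i$-th sphere. The position of the balls is irrelevant, by isotopy.

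**Definition 3.2.** The *singular energy* $\mathrm E_{\rm sg}(g)$ is the infimum of $\sum_i\mathrm c(\gamma_i)$ over all topological resolutions of $g$.

The infimum is attained. A resolution that attains it and contains no trivial class is called *minimal*. Resolutions can be composed, so each class in a minimal resolution is *atomic*, that is, $\mathrm E_{\rm sg}(\gamma_i)=\mathrm c(\gamma_i)$. From now on we write $K=\mathrm E_{\rm sg}(g)$.

### 3.3. Long annuli

**Proposition 3.3.** *Fix a class $\gamma$ and $M>0$. As $T\to\infty$, $h_T$ converges uniformly on $(X_M\cap\gamma)^2$ to a Lipschitz function $h$.*

*Proof.* Write $\mathrm c=\mathrm c(\gamma)$. Concatenating paths gives $h_{T+T'}(\xi,\zeta)\le h_T(\xi,\chi)+h_{T'}(\chi,\zeta)$.

*Step 1: stretching.* Let $T\ge4$ and let $u$ be optimal for $m_T(\xi,\zeta)$. For $\lambda\in[\frac12,\frac32]$, set
$$\psi(\lambda)=\lambda\int_0^T\!\!\int_{\mathbb S}W\big(u,\nabla_\theta u-\lambda^{-1}\partial_tu\otimes\theta\big)-\mathrm c\lambda T.$$
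The first term is the energy of $u$ stretched to length $\lambda T$. By Lemma 3.1,
$$\psi(\lambda)\ge h_{\lambda T}(\xi,\zeta)\ge-C,\qquad\psi(1)\le C,\qquad|\psi''|\le C\,\mathcal W(u)\le CT.$$
Taylor's formula at $\lambda=1\pm T^{-1/2}$ yields $|\psi'(1)|\le C\sqrt T$. Using it again at $\lambda=1+\tau/T$, we get
$$h_{T+\tau}(\xi,\zeta)\le h_T(\xi,\zeta)+C|\tau|/\sqrt T\qquad\text{for }|\tau|\le\sqrt T.\tag{3.3}$$
By (3.1) and (3.3), the functions $h_T$ with $T\ge4$ are uniformly Lipschitz on $(X_M\cap\gamma)^2$, for every $M$. So is $h=\liminf_{T\to\infty}h_T$. It remains to prove that $\limsup_T h_T\le h$ pointwise.

*Step 2: almost optimal lengths have bounded gaps.* Take $T_k\to\infty$ with $h_{T_k}(\xi,\zeta)\to h(\xi,\zeta)$, and take optimal paths $u_k$. Given a time interval of length one, apply Lemma 3.1(1) to its complement. This shows that $u_k$ has bounded energy on the interval. So there is $M'\geq M$ such that each of these intervals contains a time $s$ with $u_k(s)\in X_{M'}$.

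Let $\eta>0$. By compactness and Step 1 there is $L$ with the following property: each $\chi\in X_{M'}\cap\gamma$ admits $s'\in[4,L]$ such that
$$h_{s'}(\chi,\zeta)\le h(\chi,\zeta)+\eta.$$

Fix a large $T$. Choose $s_k\in[T-L-1,T-L]$ with $\chi_k=u_k(s_k)\in X_{M'}$. We may assume that $\chi_k\to\chi$. We have
$$h_{s_k}(\xi,\chi_k)+h_{T_k-s_k}(\chi_k,\zeta)\le h_{T_k}(\xi,\zeta).$$
Therefore $h_{s_k}(\xi,\chi)+h(\chi,\zeta)\le h(\xi,\zeta)+\eta$ for large $k$. With $s'$ as above, the length $T'=s_k+s'$ lies in $[T-L,T]$ and satisfies $h_{T'}(\xi,\zeta)\le h(\xi,\zeta)+2\eta$. By (3.3),
$$h_T(\xi,\zeta)\le h(\xi,\zeta)+2\eta+CL/\sqrt{T-L}.$$
Let $T\to\infty$ and then $\eta\to0$. ∎

### 3.4. Renormalisable mappings

Let $\Omega^s=\{x:\operatorname{dist}(x,\Omega)<s\}$. Fix $\rho_0\in(0,1)$ so small that the nearest point projection $\pi$ onto $\partial\Omega$ is smooth within distance $5\rho_0$ of $\partial\Omega$. Put $\Omega'=\Omega^{4\rho_0}$ and $\Omega''=\Omega^{3\rho_0}$.

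Maps with trace $g$ are always extended to $\Omega'$ by $U=g\circ\pi$. The map $U$ is continuous, and
$$\mathcal W\big(U;\mathbb B(x,r)\cap\Omega'\setminus\Omega\big)\le Cr.\tag{3.4}$$

**Definition 3.4.** A map $u\in W^{1,1}(\Omega;\mathcal N)$ with trace $g$ is *renormalisable* if there are distinct points $a_1,\dots,a_m\in\overline\Omega$ with the following two properties.

- Setting $\Omega'_\rho=\Omega'\setminus\bigcup_i\overline{\mathbb B}(a_i,\rho)$, we have $\mathcal W(u;\Omega'_\rho)\le K\log\frac1\rho+C$ for all $\rho\in(0,1]$.
- The classes $\gamma_i$ of $u$ around the points $a_i$ form a minimal resolution of $g$.

For such a map, apply Lemma 3.1(1) to the complementary annuli. For small $\rho'<\rho$, this gives
$$\mathcal W\big(u;\mathbb B(a_i,\rho)\setminus\mathbb B(a_i,\rho')\big)\le\mathrm c(\gamma_i)\log(\rho/\rho')+C.\tag{3.5}$$
In particular, there are arbitrarily small radii $\rho$ for which all the traces $u_{a_i,\rho}$ lie in a fixed $X_M$.

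## 4. Asymptotic bounds

### 4.1. Upper bound

**Proposition 4.1.** *$I_\varepsilon\le K\log\frac1\varepsilon+C$ for $\varepsilon\le1$.*

*Proof.* It suffices to consider small $\varepsilon$. Take a $W^{1,n}$ extension of $g$ outside balls $\mathbb B(a_i,\rho)$, with smooth traces $\xi_i$ forming a minimal resolution. Between the radii $\rho$ and $\varepsilon$, use an optimal path from $\xi_i$ to itself, and apply Lemma 3.1(2).

In $\mathbb B(a_i,\varepsilon)$, centred at the origin, use $\varepsilon^{-1}|x|\,\xi_i(x/|x|)$ in case (G) and $\xi_i(x/|x|)$ in case (I). The energy of this core is finite and independent of $\varepsilon$. ∎

### 4.2. Selection of a regular competitor

In the rest of this section, $u$ has trace $g$ and satisfies $\mathcal F_\varepsilon(u;\Omega)\le K\log\frac1\varepsilon+\mathrm L$. Constants may depend on $\mathrm L$, and $\varepsilon$ is small.

The space of $W^{1,1}$ maps with trace $g$ is complete for the distance $\|Dv-Dz\|_{L^1}$. The functional $\mathcal F_\varepsilon$ is lower semicontinuous on it, by Fatou's lemma. Ekeland's principle [9] provides $v$ in this space such that
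$$\mathcal F_\varepsilon(v;\Omega)+\varepsilon^{-1/2}\|Du-Dv\|_{L^1}\le\mathcal F_\varepsilon(u;\Omega)\tag{4.1}$$
and $\mathcal F_\varepsilon(v;\Omega)\le\mathcal F_\varepsilon(z;\Omega)+\varepsilon^{-1/2}\|Dv-Dz\|_{L^1}$ for all $z$ in the space.

By convexity of $f$, we have $\varepsilon^{-1/2}|Dz|\le\frac12e_\varepsilon(z)+C/\varepsilon$ for every $z$. To see this, distinguish whether or not $|Dz|$ exceeds a large multiple of $\varepsilon^{-1/2}$. Consequently, whenever $z=v$ outside $D\subset\Omega$,
$$\mathcal F_\varepsilon(v;D)\le3\mathcal F_\varepsilon(z;D)+C|D|/\varepsilon.\tag{4.2}$$

Let $\mu$ be the measure on $\mathbb R^n$ with density $e_\varepsilon(v)\mathbf 1_{\Omega'}$, and let $\bar r=\varepsilon^{2/3}$. For a constant $\eta>0$ chosen below, define
$$\mathfrak r(x)=\sup\{r\le\bar r:\mu(\mathbb B(x,r))\le\eta\}.$$
This function is $1$-Lipschitz. By (3.4), it equals $\bar r$ outside $\Omega^{\bar r}$.

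**Lemma 4.2.** *There are $\eta,\alpha,c_1>0$ such that, for all $x\in\mathbb R^n$,*
$$\mu(\mathbb B(x,r))\le C\big(r/\mathfrak r(x)\big)^\alpha\qquad\text{if }\varepsilon\le r\le\mathfrak r(x),\tag{4.3}$$
$$\mu(\mathbb B(x,r))\ge c_1\log\frac r{\max\{\mathfrak r(x),\varepsilon\}}\qquad\text{if }0<r\le\bar r.\tag{4.4}$$

*Proof.* Write $\phi(r)=\mu(\mathbb B(x,r))$. We claim that, for a suitable $\eta$ and all $\varepsilon\le r\le\bar r$,
$$\phi(4r)-\phi(r)\le\eta\quad\Longrightarrow\quad\phi(r)\le C_0\big(\phi(4r)-\phi(r)+\sqrt r\big).\tag{4.5}$$

If $\mathbb B(x,r)$ does not meet $\Omega$, this follows from (3.4). Otherwise, consider $D=\mathbb B(x,s)\cap\Omega$ for $s\in(2r,4r)$. Since $\Omega$ is smooth and $r$ is small, $D$ is star-shaped with respect to a ball of radius $s/8$. It is therefore uniformly bi-Lipschitz equivalent to $\mathbb B(0,s)$.

By Fubini's theorem we can choose $s$ so that the trace of $v$ on $\partial D$, transported to $\mathbb S$, satisfies
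$$J_{\varepsilon/s}\le C\big(\phi(4r)-\phi(r)+r\big).$$
The last term accounts for $g$. Now apply Lemma 2.3(2), (4.2) and (3.4), and note that $r^n/\varepsilon\le\sqrt r$. This proves (4.5).

For $4r\le\mathfrak r(x)$, (4.5) gives $\phi(r)\le\frac{C_0}{C_0+1}\phi(4r)+\sqrt r$. Iterating this inequality proves (4.3).

For small $\varepsilon$ we have $C_0\sqrt{\bar r}\le\eta/2$. Then (4.5) shows that $\phi(r)\ge\eta$ implies $\phi(4r)-\phi(r)\ge\min\{\eta,\eta/(2C_0)\}$. If $\mathfrak r(x)<\bar r$, then $\phi(\mathfrak r(x))=\eta$, and summation gives (4.4). If $\mathfrak r(x)=\bar r$, then (4.4) is trivial. ∎

### 4.3. Projection onto the target

For constants $\ell\ge36$ and $\beta\in(0,\frac12]$, define
$$Z=\{\mathfrak r\le\ell\varepsilon\},\qquad\delta=\sqrt{\varepsilon\max\{\mathfrak r,\ell\varepsilon\}},\qquad\kappa=\Big(\frac\varepsilon{\max\{\mathfrak r,\varepsilon\}}\Big)^\beta,\qquad A^+=\bigcup_{x\in A}\mathbb B(x,\delta(x)).$$
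For $x\notin Z$ we have $\delta(x)\le\mathfrak r(x)/6$. Hence $\kappa$ varies by at most a factor $2$ on $\mathbb B(x,\delta(x))$.

**Lemma 4.3.** *For suitable $\ell$ and $\beta$, there is a locally Lipschitz map $w\colon\overline{\Omega''}\setminus Z\to\mathcal N$ such that, for every Borel subset $A$ of its domain,*
$$\mathcal W(w;A)\le\int_{A^+}(1+C\kappa)\,d\mu,\tag{4.6}$$
$$\int_A|w-v|\le C\int_A\kappa+C\sup_A\delta\int_{A^+}|Dv|.\tag{4.7}$$
*Moreover, $w-U\to0$ uniformly as $\varepsilon\to0$, on compact subsets of $\overline{\Omega''}\setminus\overline\Omega$.*

*Proof.* Let $\varphi\in C_c^\infty(\mathbb B)$ be a probability density, and set $\bar v(x)=\int\varphi(z)v(x+\delta(x)z)\,dz$.

Fix $x\notin Z$. Write $\langle\cdot\rangle$ for the mean over $\mathbb B(x,\delta(x))$ and $\langle\cdot\rangle_\varphi$ for the mean weighted by $\varphi$. Put $e=e_\varepsilon(v)$, $b=\langle e\rangle^{1/n}$ and $n'=n/(n-1)$. By (4.3), $\delta b\le C(\varepsilon/\mathfrak r)^{\alpha/(2n)}$. We can therefore fix $\beta$ so that
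$$\delta b+(\delta b)^{n'-1}+(\varepsilon b)^\vartheta+\varepsilon/\delta+|\nabla\delta|\le C\kappa.$$

By (2.2), (2.3) and the Sobolev–Poincaré inequality,
$$\langle\varepsilon^\vartheta e^{1/q}\rangle\le C\kappa b,\qquad\langle|Dv|\rangle\le Cb,\qquad\langle|v-\bar v(x)|^{n'}\rangle^{1/n'}\le C\delta b,$$
$$\big\langle\min\{\operatorname{dist}(v,\mathcal N),1\}\big\rangle\le C\varepsilon b.$$
For large $\ell$, it follows that $\operatorname{dist}(\bar v(x),\mathcal N)\le C\delta b$ and that this distance is small. So $w=\Pi\bar v$ is well defined. The point $y=w(x)$ satisfies $\langle|v-y|^{n'}\rangle^{1/n'}\le C\delta b$.

Let $Y=\langle Dv\rangle_\varphi$. Differentiating $\bar v$ gives $|D\bar v(x)-Y|\le C\kappa b$. Integrating by parts gives
$$Y=-\delta^{-1}\int\big(v(x+\delta z)-y\big)\otimes\nabla\varphi(z)\,dz.$$
For any $y'\in\mathbb R^\nu$, the component of $y'-y$ normal to $T_y\mathcal N$ has length at most
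$$C\big(|y'-y|^{n'}+\min\{\operatorname{dist}(y',\mathcal N),1\}\big).$$
The normal part of $Y$ is thus at most $C\delta^{-1}((\delta b)^{n'}+\varepsilon b)\le C\kappa b$. The matrix $D\Pi(\bar v(x))$ is within $C\kappa$ of the orthogonal projection onto $T_y\mathcal N$. We conclude that $|Dw(x)-Y|\le C\kappa b$.

By (2.1), (2.3) and Hölder's inequality,
$$\|Y\|_y\le\langle\|Dv\|_y\rangle_\varphi\le\big(n\langle e\rangle_\varphi\big)^{1/n}+C\langle|v-y|\,e^{1/n}\rangle+C\kappa b\le\big(n\langle e\rangle_\varphi\big)^{1/n}+C\kappa b.$$
Hence $W(w,Dw)(x)\le\langle e\rangle_\varphi+C\kappa\langle e\rangle$.

Integrate this inequality over $A$. For $|z|\le1$, the map $x\mapsto x+\delta(x)z$ is injective, and its Jacobian is at least $1-\kappa/2$ outside $Z$. Changing variables yields (4.6).

For (4.7), use $|w-\bar v|\le C\kappa$, write $\bar v-v$ as an integral of $Dv$ along segments, and change variables in the same way. The last assertion holds because $U$ is continuous and $\delta\le\varepsilon^{5/6}$. ∎

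### 4.4. Ball merging construction

Put $\bar{\mathrm c}(\gamma)=\min\{\mathrm c(\gamma),K+1\}$.

**Lemma 4.4.** *Let $A=\{r<|x-a|<R\}\subset\Omega''\setminus Z$, where $\ell\varepsilon\le r<R\le1$. Suppose that $\overline{\mathbb B}(a,r)$ meets $Z$. If $w$ has class $\gamma$ on $A$, then*
$$\mu(A)\ge\bar{\mathrm c}(\gamma)\log(R/r)-C_*,$$
*where $C_*$ does not depend on the annulus or on $\varepsilon$.*

*Proof.* Let $k=K+1$, and let $C_k$ be as in Lemma 3.1. Consider the blocks $A_j=\{re^j\le|x-a|<re^{j+1}\}$ for $0\le j<\lfloor\log(R/r)\rfloor$. Call a block *heavy* if $\mu(A_j)>C_k+3k$, and *light* otherwise.

Take a maximal run $\mathcal R$ of $s\ge3$ consecutive light blocks. Remove its two end blocks to obtain an annulus $A'$. For $x\in A'$, the ball $\mathbb B(x,|x-a|/2)$ lies in three light blocks. Hence (4.4) gives
$$\mathfrak r(x)\ge C^{-1}\min\{|x-a|,\bar r\}.$$
Since $\overline{\mathbb B}(a,r)$ meets $Z$, we also have $\mathfrak r(x)\le3|x-a|$. So $\delta(x)\le|x-a|/2$, and $(A')^+\subset\mathcal R$.

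By Lemma 3.1(1) and (4.6),
$$\mu(\mathcal R)\ge\bar{\mathrm c}(\gamma)s-(C_k+2k)-C\sum_{A_j\subset\mathcal R}\big(e^{-\beta j}+\varepsilon^{\beta/3}\big).$$
This inequality is trivial for $s\le2$. There are at most $\log\frac1\varepsilon$ blocks, so the last sums have a bounded total.

Each heavy block carries at least $\bar{\mathrm c}(\gamma)+(C_k+2k)$. The number of runs exceeds the number of heavy blocks by at most one. Adding all contributions proves the lemma. ∎

**Proposition 4.5.** *We have $\mu(\mathbb R^n)\ge K\log\frac1\varepsilon-C$. Moreover, there are $N\le C$ points $x_i\in Z$ such that $d(x)=\min\{1,\min_i|x-x_i|\}$ satisfies $d\le C\varepsilon$ on $Z$, and*
$$\mu(\{d\le\varepsilon\})\le C,\qquad\mu(\{s\le d\le s'\})\le K\log(s'/s)+C\quad(\varepsilon\le s\le s'\le1).\tag{4.8}$$
*Finally, for $\varepsilon\le s\le1$,*
$$\kappa\le C\Big(\frac{\varepsilon}{\min\{d,\bar r\}}\Big)^\beta,\qquad\int_{\{d\ge s\}}\kappa\,d\mu\le C(\varepsilon/s)^\beta+C\varepsilon^{\beta/3}\log\tfrac1\varepsilon.\tag{4.9}$$

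*Proof.* Fix $L>\ell$ such that $c_1\log(L/\ell)\ge2C_*+1$. Let $x_1,\dots,x_N$ be a maximal $2L\varepsilon$-separated subset of $Z$. By (4.4), each of the disjoint balls $\mathbb B(x_i,L\varepsilon)$ has measure at least $2C_*+1$. In particular $N\le C\log\frac1\varepsilon$.

If $N=0$, then $w$ shows that $K=0$, and (4.8) is clear. Assume that $N\ge1$.

Apply the growth and merging procedure of [22] to the closed balls of radius $2L\varepsilon$ centred at the $x_i$. These balls cover $Z$. Put $s_0=2NL\varepsilon$. For each $s\in[s_0,\rho_0]$, the procedure gives disjoint closed balls whose radii sum to $s$. Their union $D_s$ increases with $s$. Between mergings, all balls are dilated about their centres by a common factor. Consequently:

- at most $2N$ disjoint annuli are swept out;
- $\{d<s/N\}\subset D_s\subset\{d\le2s\}$ and $D_s\subset\Omega''$.

For each $s$, the classes of $w$ on the boundary spheres form a topological resolution of $g$. The sum of their costs $\bar{\mathrm c}$ is therefore at least $K$. Applying Lemma 4.4 to each annulus, we obtain
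$$\mu(D_{s'}\setminus D_s)\ge K\log(s'/s)-2NC_*\qquad(s_0\le s\le s'\le\rho_0).\tag{4.10}$$

Adding the energy of the cores, which lie in $D_{s_0}$, gives
$$\mu(\mathbb R^n)\ge(2C_*+1)N+K\log\frac{\rho_0}{2NL\varepsilon}-2NC_*\ge K\log\frac1\varepsilon+N-K\log N-C.$$
This proves the lower bound. Since $\mu(\mathbb R^n)\le K\log\frac1\varepsilon+C$, it also proves that $N\le C$.

Now that $N$ is bounded, (4.10) and the inclusions above give, for $\varepsilon\le s,s'\le1$,
$$\mu(\{d<s\})\ge K\log(s/\varepsilon)-C,\qquad\mu(\{d>s'\})\ge K\log(1/s')-C.$$
Subtracting these from the total mass yields (4.8).

In particular, $\mu(\mathbb B(x,d(x)/2))\le C$ for every $x$. The pointwise bound in (4.9) then follows from (4.4). The integral bound follows by summing over dyadic values of $d$. ∎

Applying Proposition 4.5 to an almost minimiser, and recalling Proposition 4.1, we obtain
$$\Big|I_\varepsilon-K\log\frac1\varepsilon\Big|\le C\qquad(0<\varepsilon\le1).\tag{4.11}$$

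## 5. Compactness results

### 5.1. The core energy

For $\xi\in W^{1,n}(\mathbb S;\mathcal N)$, let
$$Q_\varepsilon(\xi)=\inf\{\mathcal F_\varepsilon(u;\mathbb B):\operatorname{tr}_{\mathbb S}u=\xi\}-\mathrm E_{\rm sg}(\xi)\log\frac1\varepsilon.$$

**Theorem 5.1.** *The limit $Q(\xi)=\lim_{\varepsilon\to0}Q_\varepsilon(\xi)$ exists and is finite.*

*Proof.* We use Section 4 with $\Omega=\mathbb B$, $g=\xi$ and $K=\mathrm E_{\rm sg}(\xi)$. By (4.11), $\underline Q=\liminf_{\varepsilon\to0}Q_\varepsilon(\xi)$ is finite. Take $\varepsilon_k\to0$ and maps $u_k$ with trace $\xi$ such that
$$\mathcal F_{\varepsilon_k}(u_k;\mathbb B)-K\log\frac1{\varepsilon_k}\to\underline Q.$$
Let $v_k,\mu_k,w_k,d_k$ be the associated objects. We pass to subsequences freely, and we fix $\sigma\in(0,\rho_0)$. We shall shrink the cores of $v_k$ to an arbitrary smaller scale by lengthening the annuli around them.

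*Step 1: clusters.* We may assume that the number of points in Proposition 4.5 is constant, and that their mutual distances divided by $\varepsilon_k$ converge in $[0,\infty]$. Select points $x_1^k,\dots,x_m^k$ among them, at mutual distances $\gg\varepsilon_k$, so that every other point is within $O(\varepsilon_k)$ of a selected one. Choose radii
$$\varepsilon_k\ll r_k\ll R_k\ll\min\Big\{1,\ \min_{i\ne j}|x_i^k-x_j^k|\Big\}.$$

*Step 2: good spheres.* We use (4.6)–(4.9) and Fubini's theorem. After changing $r_k$ and $R_k$ by factors at most $2$, the following hold for each $i$, with $M$ independent of $k$:

- the traces $\xi_i^k=(w_k)_{x_i^k,R_k}$ and $\zeta_i^k=(w_k)_{x_i^k,r_k}$ lie in $X_M$;
- the trace $\tilde\zeta_i^k=(v_k)_{x_i^k,r_k}$ satisfies $J_{\varepsilon_k/r_k}(\tilde\zeta_i^k)\le M$ and $\|\tilde\zeta_i^k-\zeta_i^k\|_{L^1}\to0$;
- $\mu_k\big(\{r_k-\sqrt{2\varepsilon_kr_k}\le|x-x_i^k|\le r_k\}\big)\to0$.

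For the second item, note that on an annulus of size $r_k$ around $x_i^k$ we have $\delta\le C\sqrt{\varepsilon_kr_k}$, and $\int|Dv_k|\le Cr_k^{n-1}$ by (2.3). By Lemma 2.3(1), there are $\sigma_k\searrow0$ with $\|\tilde\zeta_i^k-\zeta_i^k\|_\infty\le\sigma_k$.

Similarly, choose $\varrho_k\in[1+\sigma,1+2\sigma]$ so that $(w_k)_{0,\varrho_k}$ is bounded in $W^{1,n}(\mathbb S)$. These traces converge uniformly to $\xi$.

We may assume that the class $\gamma_i$ of $\xi_i^k$ does not depend on $k$. These classes form a resolution of $\xi$. With $T_k=\log(R_k/r_k)\to\infty$, Lemma 4.4 and (4.8) give
$$\sum_i\bar{\mathrm c}(\gamma_i)T_k\le KT_k+C.$$
Hence $\sum_i\mathrm c(\gamma_i)=K$.

Let $A_k=\mathbb B(0,\varrho_k)\setminus\bigcup_i\mathbb B(x_i^k,r_k)$. Since $\mathfrak r(x)\le|x-x_i^k|+\ell\varepsilon_k$, the set $A_k^+$ enters $\mathbb B(x_i^k,r_k)$ only within the thin layer in the third item above. By (4.6), (4.9) and (3.4),
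$$\mathcal W(w_k;A_k)+\sum_i\mu_k(\mathbb B(x_i^k,r_k))\le K\log\frac1{\varepsilon_k}+\underline Q+C\sigma+o(1).\tag{5.1}$$

*Step 3: lengthening the annuli.* Let $\varepsilon=\lambda\varepsilon_k$, where $\lambda\in(0,1]$ is arbitrary. We define a map on $\mathbb B(0,\varrho_k)$ as follows.

- Outside the balls $\mathbb B(x_i^k,R_k)$, keep $w_k$.
- In $\mathbb B(x_i^k,\lambda r_k)$, place $v_k|_{\mathbb B(x_i^k,r_k)}$ rescaled by $\lambda$. Its $\mathcal F_\varepsilon$-energy is $\mu_k(\mathbb B(x_i^k,r_k))$.
- Between the radii $\lambda r_k$ and $e^{\sigma_k}\lambda r_k$, join $\tilde\zeta_i^k$ to $\zeta_i^k$ by Lemma 2.3(3). This costs $o(1)$.
- On the remaining annulus, use an optimal path from $\xi_i^k$ to $\zeta_i^k$. Its length is $T_k'=T_k+\log\frac1\lambda-\sigma_k$.

By Proposition 3.3, uniformly in $\lambda$,
$$m_{T_k'}(\xi_i^k,\zeta_i^k)=m_{T_k}(\xi_i^k,\zeta_i^k)+\mathrm c(\gamma_i)\log\tfrac1\lambda+o(1).$$
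The first term on the right is at most the energy of $w_k$ on the original annulus. By (5.1), the $\mathcal F_\varepsilon$-energy of the new map is therefore at most
$$K\log\frac1\varepsilon+\underline Q+C\sigma+o(1).$$

Finally, attach the boundary value $\xi$ by Lemma 2.3(3), at cost $o(1)$. This gives a map on a ball of some radius $\varrho_k'\ge1$, independent of $\lambda$. After scaling,
$$Q_{\varepsilon/\varrho_k'}(\xi)\le\underline Q+C\sigma+o(1)\qquad\text{for all }\varepsilon\le\varepsilon_k,$$
where $o(1)\to0$ as $k\to\infty$, uniformly in $\varepsilon$. Hence $\limsup_{\varepsilon\to0}Q_\varepsilon(\xi)\le\underline Q+C\sigma$. Let $\sigma\to0$. ∎

Let $\xi,\zeta$ belong to the same atomic class. Surrounding a competitor for $\zeta$ by an optimal path gives
$$Q(\xi)\le h_T(\xi,\zeta)+Q(\zeta)\qquad(T>0).\tag{5.2}$$
By (3.1), $Q$ is bounded and Lipschitz on $X_M\cap\gamma$ for every atomic class $\gamma$.

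### 5.2. The renormalised energy

Let $u$ be renormalisable. For small $\rho$ such that all the traces $u_{a_i,\rho}$ lie in $W^{1,n}(\mathbb S)$, put
$$\mathrm E^\rho(u)=\mathcal W(u;\Omega'_\rho)-\mathcal W(U;\Omega'\setminus\Omega)-K\log\frac1\rho+\sum_iQ(u_{a_i,\rho}).$$
By (5.2), $\mathrm E^\rho(u)$ does not decrease when $\rho$ decreases. It is bounded along radii whose traces lie in a fixed $X_M$. It therefore has a finite limit.

**Definition 5.2.** The *renormalised energy* of $u$ is
$$\mathrm E_{\rm ren}(u)=\lim_{\rho\to0}\mathrm E^\rho(u)=\lim_{\rho\to0}\Big[\mathcal W\Big(u;\Omega\setminus\bigcup_i\mathbb B(a_i,\rho)\Big)-K\log\frac1\rho+\sum_iQ(u_{a_i,\rho})\Big].$$

**Theorem 5.3.** *Let $\varepsilon_k\to0$.*

1. *Suppose that the maps $u_k$ have trace $g$ and that $\mathcal F_{\varepsilon_k}(u_k;\Omega)-K\log\frac1{\varepsilon_k}\to\mathrm L<\infty$. Then a subsequence converges weakly in $W^{1,1}(\Omega)$ to a renormalisable map $u$ with $\mathrm E_{\rm ren}(u)\le\mathrm L$. If $\mathrm E_{\rm ren}(u)=\mathrm L$, the convergence is strong.*
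2. *Every renormalisable map $u$ is the strong $W^{1,1}$ limit of maps $u_k$ with trace $g$ such that $\mathcal F_{\varepsilon_k}(u_k;\Omega)-K\log\frac1{\varepsilon_k}\to\mathrm E_{\rm ren}(u)$.*

*Proof.* *Step 1: compactness.* Let $v_k,\mu_k,d_k$ be associated with $u_k$ as in Section 4. By (4.1), $u_k-v_k\to0$ in $W^{1,1}$, so it suffices to study $v_k$. We may assume that the points of Proposition 4.5 converge. Let $a_1,\dots,a_m\in\overline\Omega$ be their distinct limits.

By (2.3) and (4.8), summing over dyadic shells,
$$\int_{\{d_k\le s\}\cap\Omega'}|Dv_k|\le Cs^{n-1}+o(1)\qquad\text{for each fixed }s\in(0,1].$$
On $\{d_k\ge s\}$ the energy is bounded. By (2.3) again, $(Dv_k)$ is equi-integrable. So a subsequence of $(v_k)$ converges weakly in $W^{1,1}(\Omega')$ to a map $u$, which equals $U$ outside $\Omega$.

By Lemma 2.2 and (4.8), $u$ is $\mathcal N$-valued and $\mathcal W(u;\Omega'_\rho)\le K\log\frac1\rho+C$. The classes $\gamma_i$ of $u$ at the points $a_i$ form a resolution of $g$. Lemma 3.1(1) gives $\sum_i\bar{\mathrm c}(\gamma_i)\le K$. Thus $\sum_i\mathrm c(\gamma_i)=K$, and (3.5) holds.

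If $\gamma_i$ is trivial, (3.5) shows that $u$ is in $W^{1,n}$ near $a_i$, and we discard this point. Hence $u$ is renormalisable.

*Step 2: lower bound.* Fix a small $s>0$. Pass to a subsequence along which
$$\mu_k(\Omega'_s)-\mathcal W(u;\Omega'_s)\to\mathrm D\in[0,\infty].$$
By Fatou's lemma and Lemma 2.3(1), for almost every small $\rho<s$ there is a further subsequence with the following property. The traces $(v_k)_{a_i,\rho}$ have bounded $J_{\varepsilon_k/\rho}$ and converge uniformly to $u_{a_i,\rho}$.

Attach the boundary value $u_{a_i,\rho}$ to $v_k|_{\mathbb B(a_i,\rho)}$ by Lemma 2.3(3). Since $\gamma_i$ is atomic, Theorem 5.1 gives
$$\mu_k(\mathbb B(a_i,\rho))\ge\mathrm c(\gamma_i)\log(\rho/\varepsilon_k)+Q(u_{a_i,\rho})-o(1).$$
Apply Lemma 2.2 on $\Omega'_\rho\setminus\overline{\Omega'_s}$, and note that $\mu_k(\Omega'\setminus\Omega)\to\mathcal W(U;\Omega'\setminus\Omega)$ by dominated convergence. Adding the contributions, we get $\mathrm L\ge\mathrm E^\rho(u)+\mathrm D$. Letting $\rho\to0$ gives
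$$\mathrm L\ge\mathrm E_{\rm ren}(u)+\mathrm D.$$

If $\mathrm L=\mathrm E_{\rm ren}(u)$, then $\mathrm D=0$ for every $s$ and every subsequence. By Lemma 2.2, $Dv_k\to Du$ in $L^1(\Omega'_s)$. Equi-integrability gives strong convergence in $\Omega$. This proves 1.

*Step 3: recovery sequence.* Fix a small admissible $\rho$. Let $z_k=u$ in $\Omega'_\rho$. In $\mathbb B(a_i,\rho)$, let $z_k$ minimise $\mathcal F_{\varepsilon_k}$ up to $o(1)$ with trace $u_{a_i,\rho}$. If some $a_i$ lies on $\partial\Omega$, this alters the boundary datum. We correct this by a diffeomorphism.

Take a fixed smooth compactly supported vector field that equals $-\nabla\operatorname{dist}(\cdot,\Omega)$ in $\Omega'\setminus\overline\Omega$. Let $\Phi$ be its flow at time $4\rho$. Then $\Phi(\Omega^{4\rho})=\Omega$, $\Phi=\pi$ on $\partial\Omega^{4\rho}$, and $|D\Phi-\mathrm{Id}|\le C\rho$. Using a cut-off in each $\mathbb B(a_i,2\rho)$, modify $\Phi$ so that it is a translation on $\mathbb B(a_i,\rho)$. The three properties are preserved.

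The map $z_k\circ\Phi^{-1}$ has trace $g$ on $\partial\Omega$. By Theorem 5.1,
$$\limsup_k\Big[\mathcal F_{\varepsilon_k}(z_k\circ\Phi^{-1};\Omega)-K\log\frac1{\varepsilon_k}\Big]\le\mathrm E^\rho(u)+C\rho\log\frac1\rho+\mathcal W(U;\Omega^{4\rho}\setminus\Omega).$$
The right-hand side tends to $\mathrm E_{\rm ren}(u)$ as $\rho\to0$. A diagonal sequence converges to $u$ in measure, and its energies satisfy the required upper bound. Assertion 1 then gives convergence of the energies and strong convergence. ∎

## 6. Convergence of almost minimisers

### 6.1. Planar singularities are interior

**Lemma 6.1.** *Let $n=2$ and let $O$ be open and connected. Suppose that $u\in W^{1,2}(O;\mathcal N)$ minimises $\mathcal W$, for its own boundary values, in every disc compactly contained in $O$. Then $u$ is smooth. If $u$ is constant on a non-empty open set, it is constant in $O$.*

*Proof.* Morrey's hole filling argument [21] shows that $u$ is Hölder continuous. In a chart, $u$ is then a continuous minimiser of a quadratic functional with smooth uniformly elliptic coefficients. Such minimisers are smooth [11].

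By connectedness, it suffices to prove the following. If $u$ is constant on a disc $\mathbb B(0,s_0)\Subset O$, then it is constant on a larger concentric disc. In a chart centred at this constant value, $u$ is defined near $\overline{\mathbb B}(0,s_2)$ for some $s_2>s_0$, and $u=0$ on $\mathbb B(0,s_0)$.

The Euler–Lagrange system has the form $\mathcal Lu=\mathcal G(u,Du,D^2u)$. Here $\mathcal L$ is elliptic with constant coefficients, and $\mathcal G$ is smooth and vanishes to second order at $0$. Apply the cofactor matrix of $\mathcal L$. The scalar homogeneous elliptic operator $\mathcal P=\det\mathcal L$ then satisfies
$$|\mathcal Pu|\le C\sum_{j\le2\dim\mathcal N}|D^ju|^2.$$
Let $\omega(s)=\|u\|_{L^2(\mathbb B(0,s))}$. Since $u$ is smooth, interpolation with a high Sobolev norm bounds each of these derivatives by $C\omega(s)^{3/4}$ on $\mathbb B(0,s)$, uniformly for $s\in[s_0,s_2]$. Thus
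$$|\mathcal Pu(x)|\le C\omega(|x|)^{3/2}.$$

Up to a constant, $\mathcal P$ is a product of operators $V_1+iV_2$, where $V_1,V_2$ are independent constant real vector fields. Each factor is a Cauchy–Riemann operator in suitable linear coordinates. It therefore satisfies the classical Carleman inequality [15]
$$\int(V_1^2\Psi+V_2^2\Psi)|z|^2e^\Psi\le\int|(V_1+iV_2)z|^2e^\Psi$$
for real smooth $\Psi$ and compactly supported smooth $z$.

Take $\phi(x)=|x|^{-M}$, with $M$ so large that $V_1^2\phi+V_2^2\phi>0$ for every factor. Iterating the inequality with $\Psi=2\tau\phi$ gives
$$\|e^{\tau\phi}z\|_{L^2}\le C\|e^{\tau\phi}\mathcal Pz\|_{L^2}\qquad\text{for }\tau\ge1,\ z\in C_c^\infty(\mathbb B(0,s_2)\setminus\{0\}).$$

Let $s_1\in(s_0,s_2)$. Apply this to $u$ multiplied by a cut-off that equals $1$ on $\mathbb B(0,s_1)$. Since $\phi$ is radially decreasing, the quantity $\Theta=\sup_{s_0\le s\le s_1}e^{\tau\phi(s)}\omega(s)$ satisfies
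$$\Theta\le C\omega(s_1)^{1/2}\Theta+C_{s_1}e^{\tau\phi(s_1)},$$
where $C$ does not depend on $s_1$ or $\tau$. For $s_1$ close to $s_0$, the first term can be absorbed. Letting $\tau\to\infty$ gives $\omega(s)=0$ for all $s<s_1$. ∎

**Proposition 6.2.** *If $n=2$, the singularities of every renormalisable mapping lie in $\Omega$.*

*Proof.* Suppose that $u$ has a singularity $a\in\partial\Omega$, with non-trivial class $\gamma$. Let $A=\{e^{-1}<|x|<1\}$, and put $u_j=u(a+e^{-j}\cdot)|_A$ for large $j$.

Let $G_j\ge0$ be the energy saved by replacing $u_j$ with a minimiser having the same boundary values. Perform these replacements on finitely many consecutive annuli. By Lemma 3.1(1) and (3.5), $\sum_jG_j<\infty$. By (3.5), a subsequence of $(u_j)$ converges weakly in $W^{1,2}(A)$ to a map $u_\infty$.

On almost every circle, a further subsequence is bounded in $W^{1,2}$ and converges uniformly. Hence $u_\infty$ has class $\gamma$.

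Next consider a competitor for $u_\infty$ in a disc compactly contained in $A$. Extend it by $u_\infty$ to a slightly larger disc bounded by such a circle. Shrink it slightly, which does not change $\mathcal W$, and join it to $u_j$ by Lemma 2.3(3). This produces a competitor for $u_j$ at additional cost $o(1)$. Since $G_j\to0$, lower semicontinuity shows that $u_\infty$ is minimising in every such disc.

Finally, $u=U$ in an exterior sector at $a$, and $U$ is continuous. So $u_\infty$ is constant in a sector. By Lemma 6.1, it is constant in $A$. This contradicts the non-triviality of $\gamma$. ∎

### 6.2. Proof of Theorems 1.1 and 1.2

Let $(u_k)$ be as in Theorem 1.2; such maps exist for every sequence $\varepsilon_k\to0$. By (4.11), a subsequence satisfies
$$I_{\varepsilon_k}-K\log\frac1{\varepsilon_k}\to\mathrm L\in\mathbb R.$$
Theorem 5.3(1) gives a renormalisable limit $u_*$ with $\mathrm E_{\rm ren}(u_*)\le\mathrm L$. Theorem 5.3(2) gives $\mathrm L\le\mathrm E_{\rm ren}(u)$ for every renormalisable $u$. Hence
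$$\mathrm L=\mathrm E_{\rm ren}(u_*)=\min\mathrm E_{\rm ren},$$
and the convergence is strong. Since $\mathrm L$ does not depend on the subsequence, Theorem 1.1 follows.

A modification of $u_*$ away from its singularities is still renormalisable, and it changes $\mathrm E_{\rm ren}$ and $\mathcal W$ by the same amount. This gives Theorem 1.2(2). Theorem 1.2(3) follows from Proposition 6.2 and Lemma 6.1. ∎

## 7. Universality

### 7.1. Static classes

The function $h$ of Proposition 3.3 depends only on $W$ and $\mathcal N$. It satisfies the triangle inequality, and $h(\xi,\xi)\ge0$. Therefore
$$\xi\sim\zeta\iff h(\xi,\zeta)+h(\zeta,\xi)=0$$
defines an equivalence relation on $\{\xi:h(\xi,\xi)=0\}$. As in weak KAM theory, we call its classes *static classes*. They play the role of the synharmony classes of [20].

A *tangent trace* of a renormalisable map $u$ at a singularity $a$ is a uniform limit of traces $u_{a,\rho_j}$ that are bounded in $W^{1,n}(\mathbb S)$, with $\rho_j\to0$. Tangent traces exist by (3.5).

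*Proof of Theorem 1.3(1).* We first show that all tangent traces at $a$ lie in one static class, which we call the static class of $u$ at $a$. Let $\gamma$ be the homotopy class of $u$ at $a$, and fix a small $\rho_1$. As in Section 5.2, the function
$$\psi(\rho)=\mathcal W\big(u;\mathbb B(a,\rho_1)\setminus\mathbb B(a,\rho)\big)-\mathrm c(\gamma)\log\frac1\rho+Q(u_{a,\rho})$$
has a finite limit as $\rho\to0$. For $\rho'<\rho$,
$$h_{\log(\rho/\rho')}(u_{a,\rho},u_{a,\rho'})\le\psi(\rho')-\psi(\rho)+Q(u_{a,\rho})-Q(u_{a,\rho'}).$$
Let $\rho'\to0$ and then $\rho\to0$, along sequences defining tangent traces $\zeta'$ and $\zeta$ respectively. Proposition 3.3 gives $h(\zeta,\zeta')\le Q(\zeta)-Q(\zeta')$. Exchanging the two traces and adding, we obtain $\zeta\sim\zeta'$.

Now let $Q$ and $Q'$ be the core energies of two relaxations. Suppose that $\xi\sim\zeta$ in an atomic class. Applying (5.2) in both directions and letting $T\to\infty$ gives
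$$Q(\xi)-Q(\zeta)=h(\xi,\zeta)=Q'(\xi)-Q'(\zeta).$$
So $\Delta=Q-Q'$ is constant on each static class contained in an atomic class.

Finally, evaluate Definition 5.2 along radii for which all the traces converge to tangent traces $\zeta_i$. By continuity of $Q$ and $Q'$,
$$\mathrm E_{\rm ren}(u)-\mathrm E'_{\rm ren}(u)=\sum_i\Delta(\zeta_i).\qquad∎$$

In particular, suppose that the minimal resolution of $g$ is unique up to order, and that each of its homotopy classes contains a single static class. Then all relaxations have the same renormalised energy, up to an additive constant.

### 7.2. The $p$-energy

*Proof of Theorem 1.3(2).* Put $\lambda=n-p$. Let $u$ be renormalisable, and let $d=\min\{1,\min_i|\cdot-a_i|\}$. Young's inequality gives
$$\frac1p\|Du\|_u^p\le W(u,Du)\,d^\lambda+\frac\lambda{np}d^{-p}.$$
The last term has a bounded integral over $\Omega$. For the first term,
$$\int_\Omega W(u,Du)\,d^\lambda\le\int_0^1\lambda s^{\lambda-1}\mathcal W(u;\Omega'_s)\,ds\le\frac K\lambda+C.$$
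This proves the upper bound.

For the lower bound, we write the $p$-energy as an average of relaxations. Let $\mathcal F_\varepsilon$ be the relaxation of type (I) with $f(0)=0$ and $f'(t)=\min\{t^{n-1},t^{n-3/2}\}$. For $t\geq0$, a change of variables gives
$$\int_0^\infty\varepsilon^{-n}f(\varepsilon t)\,\varepsilon^{\lambda-1}d\varepsilon=t^p\int_0^\infty f(s)s^{-p-1}ds=t^p\Big(\frac1{n\lambda}+O(1)\Big).$$
For every $\mathcal N$-valued map $u$ with trace $g$, (4.11) therefore yields
$$(1+C\lambda)\mathcal F^p(u)\ge\int_0^1\mathcal F_\varepsilon(u;\Omega)\,\lambda\varepsilon^{\lambda-1}d\varepsilon\ge\frac K\lambda-C.$$

Now suppose that $\mathcal F^p(u_p)\le K/\lambda+C$. For a suitable constant $C$, the function
$$\varepsilon\mapsto\mathcal F_\varepsilon(u_p;\Omega)-K\log\frac1\varepsilon+C$$
is non-negative on $(0,1)$. It has bounded mean for the probability measure $\lambda\varepsilon^{\lambda-1}d\varepsilon$. The interval $(0,e^{-1/\lambda})$ has mass $1/e$ for this measure. So there are $\varepsilon_p\to0$ with
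$$\mathcal F_{\varepsilon_p}(u_p;\Omega)\le K\log\frac1{\varepsilon_p}+C,$$
and Theorem 5.3(1) applies. ∎

### 7.3. Spiralling vortices

We end with an example showing that homogeneous vortices cannot describe the general case.

**Example 7.1.** Let $n=2$, $\mathcal N=\mathbb S^1\times\mathbb S^1$ and $0<|\tau|<1$. For $u=(e^{i\varphi_1},e^{i\varphi_2})$, take
$$W=\tfrac12|\nabla\varphi_1|^2+\tfrac12|\nabla\varphi_2|^2+\tau\,\nabla\varphi_1\wedge\nabla\varphi_2.$$
Completing the square gives $W\ge\frac12(1-\tau^2)|\nabla\varphi_1|^2$. Equality holds for $\varphi_1=\theta$ and $\varphi_2=\tau\log r$. The class $(1,0)$ therefore has cost $\mathrm c=\pi(1-\tau^2)$.

On the other hand, the wedge product vanishes for every $0$-homogeneous map. Such a map in the class $(1,0)$ costs at least $\pi$ per unit of $\log r$. The optimal vortex above is a logarithmic spiral, and its rescalings do not converge. Its tangent traces form a whole circle within one static class.
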